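\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,esint,dsfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathds{1}}
\newcommand{\e}{\epsilon}
\newcommand{\gu}{\underline g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\begin{document}

\title{The state behind the front in a reactive-kinetic model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Henderson and Souganidis determined the region invaded, in the long-range, long-time limit, by the solutions of a kinetic model associated with the reactive-telegraph equation. They proved that the density tends to $1$ there if the relaxation time $\tau$ is at most $1$. For $\tau>1$ the maximum principle fails, and they obtained only that the lower limit is at least $1$. We identify the limit for every $\tau$, in every dimension, and for all bounded nonnegative initial data. The convergence holds almost everywhere, and locally uniformly if the data are continuous. We also show that, for every $\tau>1$, locally uniform convergence can fail for discontinuous data and can be arbitrarily slow for continuous ones.
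\end{abstract}

\section{Introduction}

Behind the front of the Fisher-KPP equation
\[
u_t=\Delta u+u(1-u),
\]
the population settles at the carrying capacity $1$. We ask whether this remains true when diffusion is replaced by transport at finite speed, as in the model
\begin{equation}\label{eq:model}
p_t+a_{n,\tau}v\cdot Dp=\frac1\tau(\rho-p)+\rho(1-\rho)_+\ \text{ in }\ \R^n\times S^{n-1}\times\R_+
\end{equation}
of Henderson and Souganidis~\cite{HS}. Here $\tau>0$ is the relaxation time, $a_{n,\tau}=\sqrt{n/\tau}$, and $\rho=\fint p\,dv$ is the average of $p$ over $S^{n-1}$. The behavior at large scales is described by the solution $p^\e$ of
\begin{equation}\label{eq:eps}
p^\e_t+a_{n,\tau}v\cdot Dp^\e=\frac1{\e\tau}(\rho^\e-p^\e)+\frac1\e\rho^\e(1-\rho^\e)_+,\qquad p^\e(\cdot,\cdot,0)=p_0 .
\end{equation}
The assumption in~\cite{HS} is that, for an open Lipschitz domain $G_0$,
\begin{equation}\label{eq:G0}
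0\le p_0\le1,\qquad \inf_vp_0(\cdot,v)>0\ \text{ in } G_0,\qquad p_0=0\ \text{ in } G_0^c\times S^{n-1}.
\end{equation}
It is shown there that $\e\log p^\e$ converges to the solution $J$ of a Hamilton-Jacobi variational inequality, and that, for a speed $c_{n,\tau}$ recalled in~\eqref{eq:speed} below, $\Int\{J=0\}$ is the set
\begin{equation}\label{eq:Omega}
\Omega:=\{(x,t):\ d(x,G_0)<c_{n,\tau}t\}.
\end{equation}
The propagation theorem \cite[Theorem~1.3]{HS} states that $\rho^\e\to0$ in $\{J<0\}$ and that, locally uniformly in $\Omega$,
\[
\lim_{\e\to0}\rho^\e=1\ \text{ if }\tau\le1\qquad\text{and}\qquad\liminf_{\e\to0}\rho^\e\ge1\ \text{ if }\tau>1 .
\]

There is a real obstacle when $\tau>1$. Solutions that start below $1$ can then exceed $1$, and the reaction never removes mass. Every constant larger than $1$ is a steady state, so the limit cannot be found by studying the equation behind the front. It depends on how much mass is created inside the front, at the scale $\e$, which the Hamilton-Jacobi limit does not resolve.

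Our first result removes the restriction on $\tau$.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $\tau>0$. Assume~\eqref{eq:G0} and that the restriction of $p_0$ to $G_0\times S^{n-1}$ extends continuously to $\overline{G_0}\times S^{n-1}$. Then, as $\e\to0$, locally uniformly in $\Omega=\Int\{J=0\}$ and uniformly in $v$,
\[
p^\e\to1\qquad\text{and}\qquad\rho^\e\to1 .
\]
\end{theorem}

The datum may jump across $\partial G_0$, as $p_0=\1_{G_0}$ does. No convexity of $G_0$ is required, so fronts may collide or focus.

The limit can also be identified with neither continuity nor~\eqref{eq:G0}. We write $\rho_0:=\fint p_0\,dv$.

\begin{theorem}\label{thm:general}
Let $n\ge1$, $\tau>0$, and let $p_0\ge0$ be any bounded Borel function. Define $\Omega$ by~\eqref{eq:Omega}, with $G_0$ the support of the measure $\rho_0\,dx$. Then, for almost every $x$ and every $t$ such that $(x,t)\in\Omega$,
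\[
\lim_{\e\to0}p^\e(x,v,t)=\max(1,\rho_0(x))\quad\text{uniformly in }v .
\]
This holds at every Lebesgue point of $x\mapsto p_0(x,\cdot)\in L^1(S^{n-1})$. If $U$ is open and $p_0$ is continuous in $U\times S^{n-1}$, the convergence is locally uniform in $\Omega\cap(U\times\R_+)$.
\end{theorem}

In particular, under~\eqref{eq:G0} alone, $\rho^\e\to1$ almost everywhere in $\Int\{J=0\}$. For the unscaled problem we obtain the following.

\begin{theorem}\label{thm:unscaled}
Let $n\ge1$, $\tau>0$, and let $p$ solve~\eqref{eq:model} with a bounded Borel datum $p_0\ge0$. Assume that $\rho_0$ tends to $0$ at infinity and is not almost everywhere zero. Then, for every $c\in(0,c_{n,\tau})$,
\[
\lim_{t\to\infty}\ \sup_{|x|\le ct,\ v\in S^{n-1}}|p(x,v,t)-1|=0 .
\]
\end{theorem}

When $\tau\le1$, assumption~\eqref{eq:G0} alone gives $|\rho^\e-1|\le Ce^{-\gamma/\e}$ on compact subsets of $\Omega$; see Lemmas~\ref{lem:bounds} and~\ref{lem:spread}. The next result shows that, as soon as $\tau>1$, one can neither drop the continuity assumption from Theorem~\ref{thm:main} nor add a rate to its conclusion.

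\begin{theorem}\label{thm:sharp}
Let $n\ge1$ and $\tau>1$. There exist a ball $G_0$ and a compact set $\mathcal K\subset\Omega$ with the following properties.

(i) For some $p_0$ that satisfies~\eqref{eq:G0} and is smooth away from $\{x_1=0\}$, $\ \limsup_{\e\to0}\sup_{\mathcal K}\rho^\e>1$.

(ii) For every positive function $\omega$ with $\omega(0^+)=0$, there is a continuous $p_0$ satisfying~\eqref{eq:G0} such that $\sup_{\mathcal K}\rho^\e\ge1+\omega(\e)$ along a sequence $\e\to0$.
\end{theorem}

We do not address the rate of convergence for smoother data.

The proofs rest on the fact that, at late times, a front creates on average no mass in excess of $1$. We show this in four steps. First, $\rho$ is comparable to the solution $u$ of a monotone problem, and a martingale argument shows that entire solutions of that problem are asymptotically planar in almost every direction. Second, if $u$ is planar, so is $\rho$. Third, every planar wave of~\eqref{eq:model} is also a wave of a monotone model with a \emph{different velocity distribution}, and therefore stays below $1$. Finally, a covering argument shows that the non-planar part of the front contributes negligibly. At no point do we need the precise position of the front.

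We now turn to the literature. Traveling fronts for nonlinear transport equations were constructed by Schwetlick~\cite{Schwetlick}. Bouin, Calvez and Nadin~\cite{BCN1} studied the existence and stability of the waves of the one-dimensional reactive-telegraph equation. For reactions of the form $\rho(M(v)-p)$, waves and spreading were studied by Cuesta, Hittmeir and Schmeiser~\cite{CHS}, Bouin, Calvez and Nadin~\cite{BCN2}, and Bouin and Caillerie~\cite{BC}. The last paper identifies the state behind the front in all dimensions, but that model has a maximum principle for all values of the parameters. For~\eqref{eq:model} with $\tau>1$, we know of no identification of this state.

Several of our tools have classical origins. Enclosing a non-monotone problem between monotone ones goes back to Thieme~\cite{Thieme}, and the use of the bound $|g'|\le g'(0)$ in uniqueness proofs to Diekmann and Kaper~\cite{DK}. Section~\ref{sec:entire} is a nonlinear version of the martingale approach to the theorem of Choquet and Deny~\cite{CD}, for which see Sz\'ekely and Zeng~\cite{SZ}; martingales were applied to Fisher-KPP waves by Harris~\cite{Harris}. The description of entire solutions of the Fisher-KPP equation through measures on planar waves is due to Hamel and Nadirashvili~\cite{HN}, whose classification conjecture is the subject of a recent preprint of Guo, Wang and Zhou~\cite{GWZ}. Asymptotic planarity for that equation was studied by Hamel and Rossi~\cite{HR}. We do not use these parabolic results. The new velocity distribution in the third step is a Boolean convolution power in the sense of Speicher and Woroudi~\cite{SW}. For one-sided kernels, that step reduces to the known positivity of resolvents of completely monotone kernels \cite[Chapter~5]{GLS}.

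\subsection*{Organization of the paper}
Section~\ref{sec:bounds} contains the basic estimates. Entire solutions are studied in Section~\ref{sec:entire} and planar fronts in Section~\ref{sec:planar}. Theorems~\ref{thm:main}, \ref{thm:general} and~\ref{thm:unscaled} are proved in Section~\ref{sec:excess}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:failure}. Two technical proofs are deferred to the Appendix.

\subsection*{The notion of solution}
Solutions are bounded Borel functions that satisfy Duhamel's formula~\eqref{eq:duhamel} at every point. They exist and are unique by Picard iteration.

\section{Bounds, propagation and compactness}\label{sec:bounds}

\subsection*{The integral equation}
We measure time in units of $\tau$ and length in units of $\tau a_{n,\tau}$. Then~\eqref{eq:model} becomes
\begin{equation}\label{eq:norm}
p_t+v\cdot Dp+p=g(\rho),\qquad g(r):=r+f(r),\qquad f(r):=\tau r(1-r)_+ ,
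\end{equation}
that is,
\begin{equation}\label{eq:duhamel}
p(x,v,t)=e^{-t}p(x-tv,v,0)+\int_0^te^{-s}g(\rho(x-sv,t-s))\,ds .
\end{equation}
In these units $p^\e(x,v,t)=p(x/\e,v,t/\e)$, where $p$ solves~\eqref{eq:norm} with datum $p_0(\e x,v)$. The Lipschitz constant of $g$ on $[0,\infty)$ is $m:=g'(0)=1+\tau$. We fix $M\ge m$ and consider data with values in $[0,M]$. The positive constants $C$ and $\gamma$ may change from line to line and do not depend on the datum, unless the context indicates otherwise.

Points of $\R^{n+1}$ are written $X=(x,t)$ or $Y=(y,s)$. Balls in $\R^{n+1}$ are denoted by $B_R$ and balls in $\R^n$ by $B'_R$. We set
\[
A_Rh(X):=\fint_{B_R(X)}h\qquad\text{and}\qquad\bar h:=A_1h .
\]
Let $K$ be the probability measure on $\R^{n+1}$ defined by
\[
K*h(x,t)=\int_0^\infty\!\fint e^{-s}h(x-sv,t-s)\,dv\,ds .
\]
It has mean $(0,1)$ and exponential tails. Its convolution powers are denoted by $K^k$, and $\Lambda:=K^2$. We extend densities by $0$ to $t<0$, so that, for $t\ge0$,
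\[
\rho(x,t)=e^{-t}\fint p(x-tv,v,0)\,dv+K*g(\rho)(x,t).
\]

The map $(s,v,s',v')\mapsto s(v,1)+s'(v',1)$ is a submersion from $\{s,s'>0,\ v\ne v'\}$ onto the cone $\cC:=\{|y|<s\}$. Hence $\Lambda$ has a density in $\cC$, which is locally bounded away from $0$. If $n\ge2$, then $\Lambda(\cC)=1$. If $n=1$, the rest of $\Lambda$ is equivalent to arclength on the two rays forming $\partial\cC$. In all cases $\Lambda*\Lambda\ll\Lambda$, and the singular part of $K^k$ has mass at most $2^{1-k}$.

By the definition of the Hamiltonian in \cite[Section~3]{HS}, the speed in the present units is
\begin{equation}\label{eq:speed}
c_*:=\frac{c_{n,\tau}}{a_{n,\tau}}=\inf\Big\{c>0:\ m\int e^{\lambda(y_1-cs)}dK(y,s)\le1\ \text{ for some }\lambda>0\Big\}\in(0,1].
\end{equation}
The infimum is attained if $n\ge2$, and $c_*=1$ if $n=1$ and $\tau\ge1$ \cite[Propositions~1.4 and~1.5]{HS}.

\subsection*{The a priori bounds}
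The function $\gu:=\min(g,1)$ is concave and nondecreasing, and $r\le\gu(r)\le mr$ on $[0,1]$. Given a solution $p$ of~\eqref{eq:norm}, we always denote by $u$ the density of the solution with $\gu$ in place of $g$ and with datum $p(\cdot,\cdot,0)/M$.

\begin{lemma}\label{lem:bounds}
We have $0\le p\le M$, $\ 0\le u\le1$ and $u\le\rho\le mMu$.
\end{lemma}

\begin{proof}
The first two bounds hold because $g$ preserves $[0,M]$ and $\gu$ preserves $[0,1]$. Since $g(r)/r$ is nonincreasing and $\gu=g$ on $[0,1/m]$,
\[
\gu(r)\le g(r)\le mM\,\gu\big(r/(mM)\big)\quad\text{for } r\in[0,M].
\]
The two outer functions are nondecreasing, and they are the nonlinearities in the equations for $u$ and $mMu$. The Picard iterates of the three problems are therefore ordered.
\end{proof}

\subsection*{Propagation}
We need a quantitative spreading estimate.

\begin{lemma}\label{lem:spread}
For every $c\in(0,c_*)$ there are $C,\gamma>0$ such that, if $u:\R^{n+1}\to[0,1]$ satisfies $u\ge K*\gu(u)$, then
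\[
\bar u(X)\big(1-u(X+Y)\big)\le Ce^{-\gamma s}\quad\text{for all $X$ and all $Y=(y,s)$ with }|y|\le cs .
\]
The same bound holds with $\bar u(X+Y)$ in place of $u(X+Y)$, even if $u\ge K*\gu(u)$ only almost everywhere.
\end{lemma}

\begin{proof}
Fix $w\in\R^n$ with $|w|\le c$. After a rotation, $w=(|w|,0,\dots,0)$. Let $V(Y):=y_1-|w|s$. Then $m\int e^{\lambda V}dK>1$ for all $\lambda\in\R$, by~\eqref{eq:speed} if $\lambda>0$ and by Jensen's inequality if $\lambda\le0$. Since $V$ takes both signs on the support of $K$, the sets $\{\lambda: m\int_{s\le N}e^{\lambda V}dK\le1\}$ are compact. They decrease to the empty set as $N\to\infty$. Thus, for some $N$,
\[
\mu:=\min_\lambda\int_{s\le N}e^{\lambda V}dK>\frac1m .
\]
At the minimizer, $\mu^{-1}e^{\lambda V}\1_{s\le N}K$ is a probability measure with nondegenerate covariance, whose mean $W$ is a positive multiple of $(w,1)$. The central limit theorem for this measure gives, for large $k$,
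\[
K^k(B_{\sqrt k}(Z))\ge\mu^ke^{-C\sqrt k}\quad\text{whenever } |Z-kW|\le2\sqrt k .
\]
Fix such a $k$ with $(m\mu)^ke^{-C\sqrt k}\ge3$ and let $L:=\sqrt k$. Iterating $u\ge K*\gu(u)$ exactly $k$ times and using $\gu'(0)=m$, we find $\delta_0\in(0,1/m)$ such that, for all $\delta\le\delta_0$ and all $X'$,
\begin{equation}\label{eq:double}
u\ge\delta\ \text{ in }B_L(X')\quad\Longrightarrow\quad u\ge2\delta\ \text{ in }B_{2L}(X'+kW).
\end{equation}

Choose $Z_0$ with $\overline{B_{L+1}(Z_0)}\subset\cC$. Since $u\ge\Lambda*u$, we have $u\ge\bar u(X)/C$ in $B_L(X+Z_0)$. By~\eqref{eq:double} and induction, $u\ge\min(2^j\bar u(X)/C,\delta_0)$ in $B_{(j+1)L}(X+Z_0+jkW)$. So there is $\beta>0$, depending on $w$, such that
\begin{equation}\label{eq:ball}
u\ge\delta_0\ \text{ in }B_{2\beta s}(X+s(w,1))\quad\text{if } s\ge C(1+|\log\bar u(X)|).
\end{equation}

Next, suppose that $u\ge\delta_0$ in a ball $B_r(X')$. Since $1-g(u)=(1-\tau u)(1-u)$, we have $1-\gu(u)\le(1-\tau\delta_0)(1-u)$ in this ball. Iterating $1-u\le K*(1-\gu(u))$ a number $j=\lfloor r/2\rfloor$ of times, we get
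\[
1-u(X')\le(1-\tau\delta_0)^j+K^j\{\sqrt2\,s\ge r\}\le Ce^{-\gamma r}.
\]
This proves the claim for $|y-sw|\le\beta s$ and $s$ as in~\eqref{eq:ball}. For smaller $s$, it follows from $\bar u(X)\le e^{1-s/C}$. We conclude by compactness of $\{|w|\le c\}$. For the last assertion, use the same proof with a slightly larger $c$, and average.
\end{proof}

\subsection*{Compactness}
From here to the end of Section~\ref{sec:planar} we assume that $\tau>1$. Then $\gu=g$ on $[0,1/\tau]$ and $\gu=1$ on $[1/\tau,\infty)$. An \emph{entire pair} consists of bounded Borel functions $\rho,u$ on $\R^{n+1}$ such that, almost everywhere,
\[
\rho=K*g(\rho),\qquad u=K*\gu(u),\qquad 0\le u\le\rho\le\min(M,mMu).
\]
When $n=1$, we also use the coordinates $X=\xi e_++\zeta e_-$, where $e_\pm:=(\pm1,1)$, and the functions
\[
p^\pm(X):=\int_0^\infty e^{-s}g(\rho(X-se_\pm))\,ds,\qquad u^\pm(X):=\int_0^\infty e^{-s}\gu(u(X-se_\pm))\,ds .
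\]
Thus $\rho=(p^++p^-)/2$, $\ \partial_\xi p^+=g(\rho)-p^+$ and $\partial_\zeta p^-=g(\rho)-p^-$, and similarly for $u$.

\begin{lemma}\label{lem:compact}
(i) Let $(\rho_j,u_j)$ be entire pairs, or space-time translates of solutions of the Cauchy problem whose initial times tend to $-\infty$. Then a subsequence converges in $L^1_{\rm loc}$ to an entire pair.

(ii) If $n=1$ and $(\rho,u)$ is an entire pair, then $u(\cdot-Y)\le Cu$ almost everywhere, for every $Y\in\overline\cC$.
\end{lemma}

\begin{proof}[Proof when $n\ge2$]
This is velocity averaging~\cite{GLPS}. Since $\Lambda\in L^1$, the Fourier transform of $K$ vanishes at infinity. By Plancherel's theorem, convolution with $K$ maps uniformly bounded functions supported in a fixed ball into a compact subset of $L^2_{\rm loc}$. The restriction on the supports can be dropped because $K$ is a finite measure. As $\rho_j-K*g(\rho_j)$ and $u_j-K*\gu(u_j)$ tend to $0$, a subsequence of $(\rho_j,u_j)$ converges almost everywhere, and we may pass to the limit in the equations.
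\end{proof}

There is no velocity averaging when $n=1$. That case is treated in the Appendix.

\section{Entire solutions and their behavior at infinity}\label{sec:entire}

\subsection*{A half-space inequality}

\begin{prop}\label{prop:half}
Let $(\rho,u)$ be an entire pair with $u\not\equiv0$. There is a measurable family $(\mu_X)$ of probability measures on the unit sphere $S^n\subset\R^{n+1}$ such that, for almost every $(X,X')$,
\begin{equation}\label{eq:half}
u(X')\ge u(X)\,\mu_X\{\nu:\ \nu\cdot(X'-X)>0\}.
\end{equation}
\end{prop}

\begin{proof}
Let $(X_k)$ be the Markov chain, with natural filtration $(\cF_k)$, such that $X_0$ has density proportional to $u(X)e^{-|X|}$ and
\[
\PP(X_k-X_{k+1}\in dY\mid\cF_k)=\frac{\gu(u(X_k-Y))}{u(X_k)}\,K(dY).
\]
By induction, $X_k$ has an absolutely continuous law and $u(X_k)>0$. Thus statements that hold almost everywhere hold almost surely at $X_k$, and the chain is well defined. We use this remark and Fubini's theorem without further comment. Set
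\[
r_k(Y):=\frac{u(X_k+Y)}{u(X_k)} .
\]
Since $u\le\gu(u)\le mu$,
\begin{equation}\label{eq:two}
r_k(-Z)\Lambda(dZ)\le\PP(X_k-X_{k+2}\in dZ\mid\cF_k)\le m^2r_k(-Z)\Lambda(dZ).
\end{equation}

\textbf{\# The ratios converge.}
The concavity and monotonicity of $\gu$ give
\begin{equation}\label{eq:concave}
\min(1,r)\,\gu(a)\le\gu(ra)\le\max(1,r)\,\gu(a)\quad\text{for }a,r\ge0 .
\end{equation}
Since $u(\cdot+Y)$ solves the same equation as $u$, the first inequality shows that $\min(1,r_k(Y))$ is a supermartingale for every $Y$. We call its limit $\Theta(Y)$.

From $\Lambda*u\le u$ we see that, for $\Lambda$-almost every $Z$, $u(\cdot-Z)$ vanishes almost everywhere on $\{u=0\}$. For such $Z$, the second inequality in~\eqref{eq:concave} shows that $\max(1,r_k(-Z))$ is a submartingale. Its expectation is nondecreasing in $k$ and, by~\eqref{eq:two}, has $\Lambda$-integral at most $2$. It is therefore bounded in $k$ for $\Lambda$-almost every $Z$. Hence, almost surely,
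\[
r_k(-Z)\to\chi(Z)\ \text{ for $\Lambda$-almost every }Z,\qquad\text{where }\int\chi\,d\Lambda\le1 .
\]

\textbf{\# The limit is multiplicative.}
By dominated convergence,
\[
\E\int\min\big(1,|r_{k+2}(-Y)-r_k(-Y)|\big)\Lambda(dY)\to0 .
\]
If $X_{k+2}=X_k-Z$, then $r_{k+2}(-Y)=r_k(-Y-Z)/r_k(-Z)$. The lower bound in~\eqref{eq:two} thus yields
\[
\E\iint\min\big(r_k(-Z),\,|r_k(-Y-Z)-r_k(-Y)r_k(-Z)|\big)\Lambda(dY)\Lambda(dZ)\to0 .
\]
Since $\Lambda*\Lambda\ll\Lambda$, Fatou's lemma shows that, almost surely,
\begin{equation}\label{eq:mult}
\chi(Y+Z)=\chi(Y)\chi(Z)\quad\text{for $\Lambda\otimes\Lambda$-almost every }(Y,Z)
\end{equation}
with $\chi(Z)>0$. This also holds where $\chi(Z)=0$, because $\Lambda*u\le u$ implies $\int\chi(Y+Z)\Lambda(dY)\le\chi(Z)$.

We apply the same argument to $\E\int|\min(1,r_{k+2}(Y))-\min(1,r_k(Y))|e^{-|Y|}dY\to0$. It gives, almost surely,
\begin{equation}\label{eq:Theta}
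\chi(Z)\Theta(Y)=\min(\chi(Z),\chi(Z-Y))\quad\text{for almost every $(Y,Z)$ with }Z,\,Z-Y\in\cC .
\end{equation}

On $\cC$, either $\chi=0$ almost everywhere or $\chi(Z)=e^{-\lambda\cdot Z}$ for some $\lambda\in\R^{n+1}$. Indeed, if $\int\chi\psi=1$ for some $\psi\in C_c^\infty(\cC)$, then $\chi(Y)=\int\chi(Y+Z)\psi(Z)dZ$ is smooth and multiplicative. It has no zero $Z$, since $\chi(Y)^j=\chi(Z)\chi(jY-Z)$ for large $j$. So $\log\chi$ is linear. When $n=1$, the same alternative holds on each of the rays $\R_+e_\pm$.

\textbf{\# The limit is not zero.}
Let $\beta_k:=m^2\int r_k(-Z)^{1/2}\Lambda(dZ)>0$. By the upper bound in~\eqref{eq:two},
\[
N_j:=\Big(\frac{u(X_0)}{u(X_{2j})}\Big)^{1/2}\prod_{i<j}\beta_{2i}^{-1}
\]
is a nonnegative supermartingale, and hence is almost surely bounded. The functions $r_k(-\cdot)^{1/2}$ are bounded in $L^2(\Lambda)$. On the event $\{\int\chi\,d\Lambda=0\}$ we therefore have $\beta_k\to0$ and, since $u\le1$, $N_j\to\infty$. This event thus has probability $0$.

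\textbf{\# The random direction.}
We claim that, almost surely, there is $\nu\in S^n$, depending measurably on $\chi$, such that
\begin{equation}\label{eq:nu}
\Theta(Y)=1\quad\text{for almost every $Y$ with }\nu\cdot Y>0 .
\end{equation}

\textbf{Case one:} $\chi(Z)=e^{-\lambda\cdot Z}$ in $\cC$. By~\eqref{eq:Theta}, $\Theta(Y)=\min(1,e^{\lambda\cdot Y})$. We take $\nu=\lambda/|\lambda|$, or $\nu=(0,1)$ if $\lambda=0$.

\textbf{Case two:} $\chi=0$ in $\cC$. Then $n=1$ and $\chi$ is an exponential on one of the rays, say $\R_+e_+$. By~\eqref{eq:mult}, it vanishes on $\R_+e_-$. Lemma~\ref{lem:compact}(ii) and dominated convergence give
\[
\frac{u^-(X_k)}{u(X_k)}\le m\int_0^\infty e^{-s}r_k(-se_-)\,ds\to0 .
\]
Let $Y=\xi e_++\zeta e_-$ with $\zeta>0$. By the same lemma, for almost every $s'>|\xi|$,
\[
\frac{u^-(X_k+Y)}{u(X_k)}\ge\int_0^\zeta e^{-s}r_k(Y-se_-)\,ds\ge\frac{1-e^{-\zeta}}{C}\,r_k(-s'e_+),
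\]
and the right-hand side has a positive limit.

Now write $u(X_k+Y)$ as the mean of $u^+(X_k+Y)$ and $u^-(X_k+Y)$, and apply~\eqref{eq:concave} in the integral defining the former. The next step of the chain is parallel to $e_-$ with probability $u^-(X_k)/(2u(X_k))$, so
\[
r_k(Y)\ge\E[\min(1,r_{k+1}(Y))\mid\cF_k]+\frac{u^-(X_k+Y)-u^-(X_k)}{2u(X_k)} .
\]
The last term has a positive lower limit. On the other hand, the nonnegative differences $\min(1,r_k(Y))-\E[\min(1,r_{k+1}(Y))\mid\cF_k]$ tend to $0$, since their sum has expectation at most $1$. It follows that $r_k(Y)>1$ for large $k$. This is~\eqref{eq:nu} with $\nu=e_-/\sqrt2$.

Finally, let $\mu_X$ be the conditional law of $\nu$ given $X_0=X$. The supermartingale property and~\eqref{eq:nu} give $r_0(Y)\ge\E[\Theta(Y)\mid X_0]\ge\mu_{X_0}\{\nu\cdot Y>0\}$ for almost every $Y$, which is~\eqref{eq:half}.
\end{proof}

\subsection*{Asymptotic planarity}
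We call $u$ \emph{planar} if $u(X)=\phi(\nu\cdot X)$, where $\phi$ is nondecreasing and $\nu=(\nu_x,\nu_t)\in S^n$ satisfies $\nu_t\ge c_*|\nu_x|$. Note that then $\nu_t>0$, and that constants are planar.

\begin{prop}\label{prop:planar}
Let $(\rho,u)$ be an entire pair. Almost every $x\in\R^n$ has the following property: if $r_j\to\infty$ and $t_j\in\R$, then every $L^1_{\rm loc}$ limit of $u(\cdot+(r_jx,t_j))$ is planar.
\end{prop}

\begin{proof}
We may assume that $u\not\equiv0$ and $u\not\equiv1$. Let $\Sigma\subset S^n$ be the support of $\int\mu_X\,u(X)e^{-|X|}dX$, and let
\[
\cN:=\{X:\ \nu\cdot X\le0\text{ for all }\nu\in\Sigma\}.
\]
Consider points $X_j$ with $|X_j|\to\infty$, $\ X_j/|X_j|\to\hat X$ and $u(\cdot+X_j)\to u_\infty$.

Suppose first that $\hat X\notin\cN$. Then, for some $\delta>0$, we have $u(X)\mu_X\{\nu\cdot\hat X>\delta\}>\delta$ on a set of positive measure. Applying~\eqref{eq:half} with $X$ in this set and $X'$ at bounded distance from $X_j$, we get $u_\infty\ge\delta$. Hence $u_\infty\equiv1$ by Lemma~\ref{lem:spread}.

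Choose $X$ with $\bar u(X)<1$. By Lemma~\ref{lem:spread}, $\bar u(X-j(y,1))\to0$ if $|y|<c_*$. The previous paragraph then shows that $-(y,1)\in\cN$. Thus $\nu_t\ge c_*|\nu_x|$ on $\Sigma$, and
\[
\cN=\{t\le\varphi(x)\},\qquad\text{where }\ \varphi(x):=\min_{\nu\in\Sigma}\Big(-\frac{\nu_x\cdot x}{\nu_t}\Big).
\]
The function $\varphi$ is concave and positively homogeneous. Let $x\neq0$ be a point at which it is differentiable, and let $X_j=(r_jx,t_j)$. It remains to consider the case $\hat X\in\cN$. If $\nu\in\Sigma$ and $\nu\cdot\hat X=0$, then $\hat X$ is a positive multiple of $(x,\varphi(x))$ and $-\nu_x/\nu_t=D\varphi(x)$. So there is at most one such $\nu$. We call it $\hat\nu$, and let $\hat\nu$ be any element of $\Sigma$ if there is none.

Let $\hat\nu\cdot Y>0$. On the compact set $\{\nu\in\Sigma:\nu\cdot Y\le0\}$ we have $\nu\cdot\hat X\le-\delta$ for some $\delta>0$. Apply~\eqref{eq:half} with $X\in B_L(X_j)$ and $X'\in B_{L'}(0)$. This gives
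\[
\limsup_{j\to\infty}\ \esssup_{X\in B_L(X_j)}u(X)\,\mu_X\{\nu\cdot Y\le0\}\le\essinf_{B_{L'}(0)}u .
\]
The right-hand side tends to $0$ as $L'\to\infty$, since $\inf\bar u=0$. Applying~\eqref{eq:half} again, now with $X'=X+Y$, we obtain $u_\infty(\cdot+Y)\ge u_\infty$ for almost every such $Y$. By continuity of translations this holds whenever $\hat\nu\cdot Y\ge0$, so $u_\infty$ is planar.
\end{proof}

\section{Planar fronts do not overshoot}\label{sec:planar}

\begin{prop}\label{prop:noovershoot}
If $(\rho,u)$ is an entire pair, $u$ is planar and $u\not\equiv1$, then $\rho\le1$.
\end{prop}

There is nothing to prove if $u\equiv0$. We therefore assume that $u=\phi(z)$, with $z:=\nu\cdot X$, is not constant. The limits of $\phi$ are fixed points of $\gu$, so $\phi(-\infty)=0$ and $\phi(+\infty)=1$.

For a probability measure $\pi$ on $\R$, let $\kappa_\pi$ be the law of $\sigma S$, where $\sigma$ has law $\pi$ and $S$ is an independent exponential variable of mean $1$. From now on, $\pi$ is the law of $\nu\cdot(v,1)$ for $v$ uniform in $S^{n-1}$. Its mean is $\nu_t>0$. On functions of $z$, convolution with $K$ is convolution with $\kappa:=\kappa_\pi$.

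\subsection*{A hidden monotone model}

\begin{lemma}\label{lem:boolean}
There is a compactly supported probability measure $\tilde\pi$, with mean $\nu_t/\tau$, such that $\tilde\kappa:=\kappa_{\tilde\pi}$ satisfies
\begin{equation}\label{eq:resolvent}
\tau\kappa=\tilde\kappa+(\tau-1)\,\tilde\kappa*\kappa .
\end{equation}
Consequently, if $\rho$ is a function of $z$, then $\rho\le1$.
\end{lemma}

\begin{proof}
We use Nevanlinna's theorem: an analytic map $F$ of the upper half-plane into itself with $F(iy)/(iy)\to1$ as $y\to\infty$ has the form $F(w)=F_\mu(w):=\big(\int(w-\sigma)^{-1}\mu(d\sigma)\big)^{-1}$ for a probability measure $\mu$, and conversely. Since $\tau>1$, the function
\[
\frac1\tau F_\pi(w)+\Big(1-\frac1\tau\Big)w
\]
is of this type, and hence equals $F_{\tilde\pi}$ for some $\tilde\pi$. Near infinity it is analytic, real on the real axis, and equal to $w-\nu_t/\tau+O(1/w)$. So $\tilde\pi$ has compact support and mean $\nu_t/\tau$.

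For real $\theta\neq0$ and $w=1/(i\theta)$, we have $\hat\kappa(\theta):=\int e^{i\theta y}\kappa(dy)=w/F_\pi(w)$, and similarly for $\tilde\kappa$. Thus $1/\hat{\tilde\kappa}=1/(\tau\hat\kappa)+1-1/\tau$, which is~\eqref{eq:resolvent}.

Suppose now that $\rho=\rho(z)$, so that $\rho=\kappa*g(\rho)$. Convolving~\eqref{eq:resolvent} with $g(\rho)$ and dividing by $\tau$, we find
\[
\rho=\tilde\kappa*\big(\rho+\rho(1-\rho)_+\big).
\]
This is the equation for the waves of a model with $\tau=1$. Since $r+r(1-r)_+\le\max(r,1)$, it gives $(\rho-1)_+\le\tilde\kappa^j*(\rho-1)_+$ for all $j$. The measure $\tilde\kappa$ has positive mean, and $\rho\le mM\phi\le1$ near $-\infty$. By the law of large numbers, the right-hand side tends to $0$.
\end{proof}

\subsection*{The planarity of $\rho$}

\begin{proof}[Proof of Proposition~\ref{prop:noovershoot}]
By Lemma~\ref{lem:boolean}, it suffices to fix $Y$ with $\nu\cdot Y=0$ and to show that $d:=|\rho(\cdot+Y)-\rho|$ vanishes.

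\textbf{Case one:} $n\ge2$, or $n=1$ and $\nu_t>|\nu_x|$. Then $\kappa$ has a density, which we also call $\kappa$, and $\phi=\kappa*\gu(\phi)$ is continuous. We translate so that $\phi(0)=1/\tau$. By~\eqref{eq:speed} and the sentence following it, there is $\lambda>0$ such that
\begin{equation}\label{eq:lambda}
m\int e^{-\lambda y}\kappa(y)\,dy\le1 .
\end{equation}

\textbf{\# The tail of $\phi$.} We claim that, with $C$ now depending on $\nu$,
\begin{equation}\label{eq:tail}
0<\phi(z)\le C\phi(z-1),\qquad\text{and}\qquad\int_{-\infty}^z\kappa=o(\phi(z))\ \text{ as }z\to-\infty .
\end{equation}
If $\kappa$ charges $(-\infty,0)$, then it charges $(-\infty,-1)$, and $\phi(z-1)\ge\phi(z)\int_{-\infty}^{-1}\kappa$. Otherwise, choose $a>0$ with $m\int_0^a\kappa\le1/2$, so that $\phi(z)\le\phi(z)/2+m\phi(z-a)$. In both cases the first claim follows.

Next, $\int_{-\infty}^0\phi(y)e^{-\lambda y}dy=\infty$. If not, integrating $\phi=\kappa*\gu(\phi)$ against $e^{-\lambda z}$ would contradict~\eqref{eq:lambda}, since $\gu(\phi)<m\phi$. On $(-\infty,0)$, the density $\kappa$ is a mixture of exponentials $e^{y/|\sigma|}$, and~\eqref{eq:lambda} forces $1/|\sigma|\ge\lambda$. Thus $\kappa(y)e^{-\lambda y}$ is nondecreasing there. For $z<0$ we get
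\[
\phi(z)\ge\int_z^0\phi(y)\kappa(z-y)\,dy\ge\kappa(z)\int_z^0\phi(y)e^{-\lambda y}dy\qquad\text{and}\qquad\int_{-\infty}^z\kappa\le\frac{\kappa(z)}\lambda ,
\]
which proves the second claim.

\textbf{\# Far ahead of the front.} Let $\cV$ be the space of $h\in L^\infty(\R^{n+1})$ such that $\|h\|_{L^\infty(\{z<-L\})}\to0$ as $L\to\infty$. We show that $d/u\in\cV$.

The positive operator $\cP h:=u^{-1}K*(\gu(u)h)$ satisfies $\cP1=1$ and commutes with translation by $Y$. It preserves $\cV$, because, by~\eqref{eq:tail},
\[
\cP\1_{\{z\ge-L\}}\le\frac1{\phi(z)}\int_{-\infty}^{z+L}\kappa\to0\quad\text{as }z\to-\infty .
\]
The function $\psi:=\rho/u$ takes values in $[1,mM]$. We have $\psi=\cP(g(\rho)/\gu(u))$ and $g(\rho)/\gu(u)-\psi\in\cV$. Hence $h:=\psi(\cdot+Y)-\psi$ satisfies $h-\cP^2h\in\cV$.

Let $h_*:=\lim_{L\to\infty}\esssup_{z<-L}h$. Since $(h-h_*)_+\in\cV$, it follows that
\[
\cP^2|h-h_*|-(h_*-h)\in\cV .
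\]
So there are points $X_j$ at which $\cP^2|h-h_*|$ tends to $0$. As in~\eqref{eq:two},
\[
\cP^2|h-h_*|(X_j)\ge\int|h-h_*|(X_j-Z)\,\frac{u(X_j-Z)}{u(X_j)}\,\Lambda(dZ),
\]
and~\eqref{eq:tail} shows that $h(X_j-\cdot)\to h_*$ in $L^1_{\rm loc}(\cC)$. For every $N$, the cone $\cC$ contains a closed ball together with its translates by $-Y,\dots,-NY$. Since $\sum_{i<N}h(\cdot+iY)=\psi(\cdot+NY)-\psi\le mM$, we get $Nh_*\le mM$. Hence $h_*\le0$. The same argument for $-Y$ gives $d/u=|h|\in\cV$.

\textbf{\# The comparison argument.} Let $b:=\min(\tau\phi,1)$, a positive nondecreasing function of $z$. The Lipschitz constant of $g$ on $[u,\infty)$ is at most $\max(m-2\tau u,\tau-1,1)\le m-b$. Therefore
\[
d\le K*((m-b)d),\qquad\text{while}\qquad(m-b)u-\gu(u)=(\tau u-1)_+\le\tau b\,e^{\lambda z}.
\]
Fix $\delta>0$. By the previous step, there is $z_\delta$ such that $d\le\delta u$ for $z\le z_\delta$. Hence $A:=\esssup\,(d-\delta u)_+e^{-\lambda z}$ is finite, and
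\[
d-\delta u\le K*\big[(mA-(A-\delta\tau)b)\,e^{\lambda z}\big].
\]
If $A>\delta\tau$, then~\eqref{eq:lambda} gives, for $z\ge z_\delta$,
\[
(d-\delta u)e^{-\lambda z}\le A-(A-\delta\tau)\int b(z_\delta-y)e^{-\lambda y}\kappa(y)\,dy,
\]
which contradicts the definition of $A$. Thus $d\le\delta(u+\tau e^{\lambda z})$, and $d=0$ since $\delta$ is arbitrary.

\textbf{Case two:} $n=1$ and $\nu_t=|\nu_x|$. By symmetry, we may assume that $u$ depends only on $\zeta$ and that $Y$ is parallel to $e_+$. Then $2u\ge u^+=\gu(u)$, so at each point $u=0$ or $u\ge u_*:=\min(1-1/\tau,1/2)$. After a translation, $\rho=0$ for $\zeta<0$ and $\rho\ge u_*$ for $\zeta>0$.

On $[u_*,\infty)$ we have $g'\le\max(3-\tau,1)<2$. The bounded functions $d^\pm:=|p^\pm(\cdot+Y)-p^\pm|$ therefore satisfy, for $\zeta>0$,
\[
\partial_\xi d^+\le-\gamma d^++md^-,\qquad\partial_\zeta d^-\le m(d^++d^-),\qquad d^-|_{\zeta=0}=0 .
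\]
The first inequality gives $\|d^+(\cdot,\zeta)\|_\infty\le C\|d^-(\cdot,\zeta)\|_\infty$. The second and Gr\"onwall's lemma then give $d^\pm=0$.
\end{proof}

\section{The excess and the proofs of Theorems~\ref{thm:main}, \ref{thm:general} and~\ref{thm:unscaled}}\label{sec:excess}

In this section $\tau>0$ is arbitrary. For a bounded function $h(x,v)$, let $\cS_T[h]$ be the density of the solution of the reaction-free equation $p_t+v\cdot Dp+p=\rho$ that equals $h$ at time $T$. Since $f\ge0$, every solution of~\eqref{eq:norm} satisfies
\begin{equation}\label{eq:lower}
\rho\ge\cS_T[p(T)]\quad\text{for }t\ge T,\qquad\text{where }p(T):=p(\cdot,\cdot,T).
\end{equation}

\subsection*{No excess is created at late times}
The following estimate, which is uniform in the datum, is the heart of the paper.

\begin{prop}\label{prop:master}
For every $\eta>0$ there is $N$, depending only on $\eta,n,\tau,M$, such that every solution of~\eqref{eq:norm} with $0\le p\le M$ satisfies, for all $R,T\ge N$,
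\[
A_R(\rho-1)_+\le A_R\,\cS_T[(p(T)-1)_+]+\eta\quad\text{in }\{t>T+R+1\}.
\]
\end{prop}

\begin{proof}
If $\tau\le1$, then $(g(r)-1)_+=(r-1)_+$, and the claim holds with $\eta=0$ by Duhamel's formula. Let $\tau>1$. We may assume that $u$ is not almost everywhere zero. Define
\[
q:=\min\big((\rho-1)_+,\,K*f(\rho)\big)\qquad\text{and}\qquad\Gamma:=\sum_{k\ge0}K^k .
\]
By Duhamel's formula started at time $T$, the function $w:=(\rho-1)_+\1_{t>T}$ satisfies, for $t>T$,
\[
w\le e^{T-t}\fint\big(p(x-(t-T)v,v,T)-1\big)_+dv+K*w+q .
\]
Iterating, we obtain
\begin{equation}\label{eq:tanaka}
(\rho-1)_+\le\cS_T[(p(T)-1)_+]+\Gamma*(q\1_{t>T})\quad\text{for }t>T .
\end{equation}

\textbf{\# The source is localized at the front.}
By Lemma~\ref{lem:spread}, the arrival time $\vartheta(x):=\min\{t:\bar u(x,t)=1/2\}\ge-1$ is well defined. We claim that
\begin{equation}\label{eq:local}
|\vartheta(x)-\vartheta(x')|\le C(1+|x-x'|)\qquad\text{and}\qquad\bar q(x,t)\le Ce^{-\gamma|t-\vartheta(x)|}.
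\end{equation}
Indeed, that lemma gives $\bar u(x,\vartheta(x)-s)\le Ce^{-\gamma s}$ and $1-\bar u(x+y,\vartheta(x)+s)\le Ce^{-\gamma s}$ for $|y|\le c_*s/2$. The bound on $\vartheta$ follows at once. For $t\le\vartheta(x)$, use $\bar q\le mM\bar u$. For $t=\vartheta(x)+s$, use $\bar q\le\tau K*(1-\bar u)$ and note that the steps of duration larger than $c_*s/4$ have $K$-measure $e^{-c_*s/4}$.

We also claim that the strips $\Pi_i:=\{i\le t-\vartheta(x)<i+1\}$ satisfy
\begin{equation}\label{eq:strip}
\Gamma*\1_{\Pi_i}\le C\quad\text{for all }i\in\mathbb Z .
\end{equation}
The left-hand side is the expected number of visits to $\Pi_i$ of a random walk. By the strong Markov property, we may assume that the walk starts in $\Pi_i$. By~\eqref{eq:local}, the expectation is then at most $\sum_kK^k\{s\le C(1+|y|)\}$. This is finite, since $K$ has mean $(0,1)$ and exponential tails.

\textbf{\# The source is small at some bounded scale.}
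Let $Q_N(x):=\int_N^\infty\bar q(x,t)\,dt$. We show that there is $N$ such that, for every solution and every $x$,
\begin{equation}\label{eq:scale}
\fint_{B'_{5r}(x)}Q_N\le\eta\quad\text{for some }r\in[1,N].
\end{equation}
Otherwise, there are solutions $p_j$ for which~\eqref{eq:scale} fails with $N=j$ and $x=0$. By~\eqref{eq:local}, this forces $\vartheta_j(0)\to\infty$. We translate in time by $\vartheta_j(0)$ and use Lemma~\ref{lem:compact} to pass to an entire pair $(\rho_\infty,u_\infty)$. The translates of $\bar q_j$ converge pointwise to the corresponding function $\bar q_\infty$. The latter satisfies the second bound in~\eqref{eq:local} with the finite function $\vartheta_\infty:=\limsup_j(\vartheta_j-\vartheta_j(0))$. By dominated convergence, the bounded function $Q(x):=\int_\R\bar q_\infty(x,t)\,dt$ satisfies
\begin{equation}\label{eq:contra}
\fint_{B'_5(0)}Q(rx)\,dx\ge\eta\quad\text{for all }r\ge1 .
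\end{equation}

Now let $x$ be as in Proposition~\ref{prop:planar} for $u_\infty$, and let $r_j\to\infty$. Along a subsequence, the translates of $(\rho_\infty,u_\infty)$ by $(r_jx,\vartheta_\infty(r_jx))$ converge to an entire pair $(\tilde\rho,\tilde u)$ with $\tilde u$ planar. If $\tilde u\equiv1$, then $f(\tilde\rho)=0$. If not, then $\tilde\rho\le1$ by Proposition~\ref{prop:noovershoot}. In both cases $\tilde q=0$. Hence $\bar q_\infty(rx,\vartheta_\infty(rx)+t)\to0$ for every $t$ as $r\to\infty$, and so $Q(rx)\to0$. This holds for almost every $x$, which contradicts~\eqref{eq:contra}.

\textbf{\# The covering argument.}
Let $R,T\ge N+1$. By~\eqref{eq:scale} and Vitali's lemma, $B'_R(x)$ is covered by balls $B'_{5r_i}(x_i)$ on which $Q_N$ has mean at most $\eta$, where the $B'_{r_i}(x_i)$ are disjoint subsets of $B'_{2R}(x)$. Thus $\fint_{B'_R(x)}Q_N\le10^n\eta$. Together with~\eqref{eq:local}, this shows that, for some constant $C_1$,
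\[
A_R(\bar q\1_{t>N})(x,t)\le C\min\Big(\frac\eta R,\ e^{-\gamma(|t-\vartheta(x)|-C_1R)}\Big).
\]
We use the first bound on the strips $\Pi_i$ with $|i|\le(C_1+1)R$ and the second on the others. By~\eqref{eq:strip},
\[
A_RA_1\big(\Gamma*(q\1_{t>T})\big)\le\Gamma*A_R(\bar q\1_{t>N})\le C(\eta+e^{-\gamma R}).
\]
Apply $A_RA_1$ to~\eqref{eq:tanaka} and note that $|A_RA_1h-A_Rh|\le C\|h\|_\infty/R$. We obtain the desired inequality with error $C(\eta+1/R)$, where $C$ does not depend on $\eta$. It remains to decrease $\eta$ and increase $N$.
\end{proof}

\subsection*{The initial layer}
What remains is the excess created before time $T$, which spreads diffusively. The following estimate is proved in the Appendix.

\begin{lemma}\label{lem:average}
Fix $R,L\ge1$ and $T\ge0$. For all sufficiently large $t$ and all $h$ with $|h|\le M$,
\[
|A_R\cS_T[h](0,t)|\le CL^n\fint_{B'_{L\sqrt t}(0)}\fint|h|\,dv\,dx+\frac C{L^2},
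\]
where $C$ does not depend on $R$, $L$ or $T$.
\end{lemma}

The three convergence theorems follow from a single criterion.

\begin{prop}\label{prop:criterion}
Let $p_j$ solve~\eqref{eq:norm} with data $0\le p_{j,0}\le M$, and let $t_j\to\infty$ and $\ell\ge1$. Write $\langle h\rangle_{j,L}$ for the mean of $|h|$ over $B'_{L\sqrt{t_j}}(0)$. Assume that

(a) $u_j(\cdot+(0,t_j))\to1$ locally uniformly;

(b) for every $L\ge1$,
\[
\fint\sup_{|y|\le1}\big\langle p_{j,0}(\cdot+y,v)-p_{j,0}(\cdot,v)\big\rangle_{j,L}\,dv+\big\langle\max(1,\rho_{j,0})-\ell\big\rangle_{j,L}\to0 .
\]
Then $p_j(0,v,t_j)\to\ell$ uniformly in $v$.
\end{prop}

\begin{proof}
Let $\tilde\rho_j:=\rho_j(\cdot+(0,t_j))$. By (a), $f(\tilde\rho_j)\to0$, and hence $\tilde\rho_j-K^k*\tilde\rho_j\to0$ for each $k$, locally uniformly. Any weak-$*$ limit $\tilde\rho$ is thus a bounded solution of $\tilde\rho=K*\tilde\rho$. By the Choquet-Deny theorem~\cite{CD}, such a function is invariant under the closed group generated by the support of $K$, which is $\R^{n+1}$. So $\tilde\rho$ is a constant $\ell'\ge1$. Since the singular part of $K^k$ has mass at most $2^{1-k}$, the convergence $\tilde\rho_j\to\ell'$ is locally uniform along the subsequence. By~\eqref{eq:duhamel}, $p_j(0,\cdot,t_j)\to\ell'$ uniformly. We must show that $\ell'=\ell$.

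Let $r(a,\cdot)$ solve $\partial_tr=f(r)$ with $r(a,0)=a$. Then $r$ is Lipschitz in $a$ on bounded time intervals, and $a\le r\le\max(1,a)$. The function
\[
P_j(x,v,t):=r(\rho_{j,0}(x),t)+e^{-t}\big(p_{j,0}(x,v)-\rho_{j,0}(x)\big)
\]
solves~\eqref{eq:norm} without the transport term. Fix $L$ and let $\Delta(t):=\limsup_j\fint\langle(p_j-P_j)(\cdot,v,t)\rangle_{j,L}\,dv$. A bounded translation changes the mean of a bounded function over $B'_{L\sqrt{t_j}}$ by $o(1)$. So (b) extends to $y$ in any bounded set, and $P_j$ satisfies~\eqref{eq:duhamel} up to an error that tends to $0$ in this mean. Subtracting and using Fatou's lemma, we get $\Delta(t)\le m\int_0^t\Delta$. Hence $\Delta\equiv0$.

We have $(P_j(T)-1)_+\le\max(1,\rho_{j,0})-1+Me^{-T}$. Apply Proposition~\ref{prop:master} at $(0,t_j)$, then Lemma~\ref{lem:average}, and let $j\to\infty$ and $L\to\infty$, in this order. We obtain $\ell'\le\ell+Me^{-T}+\eta$ for all large $T$, so $\ell'\le\ell$.

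This concludes the proof if $\ell=1$. If $\ell>1$, then (b) gives $\langle\rho_{j,0}-\ell\rangle_{j,L}\to0$. Since $P_j(T)\ge\rho_{j,0}-Me^{-T}$, the bound~\eqref{eq:lower} and Lemma~\ref{lem:average} give $\ell'\ge\ell$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}]
Let $\e_j\to0$ and $(x_j,s_j)\to(x,t)\in\Omega$. We apply Proposition~\ref{prop:criterion} with
\[
p_{j,0}(y,v):=p_0(x_j+\e_jy,v)\qquad\text{and}\qquad t_j:=s_j/\e_j,
\]
so that $p_j(0,v,t_j)=p^{\e_j}(x_j,v,s_j)$.

There is $c<c_*$ such that $\rho_0$ has positive integral over $B'_{ct}(x)$. Fix $c'\in(c,c_*)$. Since $u_j(y,s)\ge M^{-1}e^{-s}\fint p_{j,0}(y-sv,v)\,dv$, the mean of $\bar u_j(\cdot,1)$ over $B'_{c't_j}(0)$ is bounded away from $0$ for large $j$. So is its value at some point of this ball. Lemma~\ref{lem:spread}, with a speed in $(c',c_*)$, gives (a).

In the variables of~\eqref{eq:eps}, (b) concerns translations of size $\e_j$ in balls of radius $O(\sqrt{\e_j})$ around $x_j$. If $x_j=x$ is a Lebesgue point, or if $x\in U$, then $\fint\langle p_{j,0}(\cdot,v)-p_0(x,v)\rangle_{j,L}\,dv\to0$. Hence (b) holds with $\ell=\max(1,\rho_0(x))$. This proves Theorem~\ref{thm:general}.

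In the setting of Theorem~\ref{thm:main}, take $\ell=1$. The differences in (b) tend to $0$ uniformly outside the $\e_j$-neighborhood of $\partial G_0$. Since $G_0$ is Lipschitz, this neighborhood occupies a fraction $O(\sqrt{\e_j})$ of the ball. So (b) holds for every sequence $x_j\to x$, and the convergence is locally uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unscaled}]
Let $t_j\to\infty$ and $|x_j|\le ct_j$ with $c<c_*$, and set $p_{j,0}:=p_0(x_j+\cdot,\cdot)$. Lemma~\ref{lem:spread} gives (a). Since $\rho_0$ tends to $0$ at infinity, $\langle\rho_{j,0}\rangle_{j,L}\to0$, which gives (b) with $\ell=1$.
\end{proof}

\section{The failure of uniform convergence}\label{sec:failure}

We first show that, when $\tau>1$, a shallow deficit is always overcompensated.

\begin{lemma}\label{lem:over}
Let $\tau>1$, and let $w_0\in C_c^\infty(\R)$ satisfy $0\le w_0<1-1/\tau$ and $w_0\not\equiv0$. If $p$ solves~\eqref{eq:norm} with datum $1-w_0(x_1)$, then $\int_\R(\rho(x_1,T)-1)\,dx_1>0$ for some $T$.
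\end{lemma}

\begin{proof}
Since $g\ge1$ on $[1/\tau,\infty)$, we have $p\ge1-\max w_0$. Thus $\tau\rho\ge\beta$ for some $\beta>1$. The functions $w:=1-\rho$ and $h:=g(\rho)-1$ are supported in $|x_1|\le C+t$, and $0\le h\le m|w|$.

Suppose that $I(t):=\int w\,dx_1\ge0$ for all $t$. Then $\int|w|\le2\int w_+$, and $I'=-\int\tau\rho\,w_+\le-\beta\int w_+\le-\beta I$. Consequently,
\begin{equation}\label{eq:fast}
\int_t^\infty\!\!\int|w|\,dx_1\,ds\le\frac2\beta I(t)\le Ce^{-\beta t}.
\end{equation}
On the other hand, by~\eqref{eq:duhamel} and $\fint v_1^2\,dv=1/n$,
\[
e^t\int x_1^2\,w\,dx_1=\int\Big(x_1^2+\frac{t^2}n\Big)w_0\,dx_1-\int_0^t\!\!\int\Big(x_1^2+\frac{(t-s)^2}n\Big)e^sh(x_1,s)\,dx_1\,ds .
\]
By~\eqref{eq:fast}, the left-hand side is integrable over $t\in\R_+$. Also by~\eqref{eq:fast}, the right-hand side differs by $o(1)$ from the polynomial in $t$ obtained by replacing $\int_0^t$ with $\int_0^\infty$. This polynomial must vanish. Its linear coefficient is $\frac2n\iint se^sh$, so $h\equiv0$. This is false, since $h$ is continuous and $h=(\tau\rho-1)w_0$ at $t=0$.
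\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $w_0$ and $T$ as in Lemma~\ref{lem:over}. Let $w^\sharp$ be the periodization of $w_0$, with a period so large that the copies do not interact before time $T$. Let $p^\sharp$ be the solution with datum $1-w^\sharp(x_1)$. Its mean density at time $T$ is $1+3\delta$ for some $\delta>0$. The reaction-free equation preserves periodicity and the mean. We may therefore fix $R$ so large that $A_R\cS_T[p^\sharp(T)]\ge1+2\delta$ for $t>T+R$.

Let $p$ be any solution whose datum takes values in $[0,1]$ and equals $1-w^\sharp$ for $2\e^{-1/4}\le|x_1|\le\e^{-3/4}/2$. By finite speed of propagation, for fixed $L$, we have $p(T)=p^\sharp(T)$ outside a fraction $O(\e^{1/4})$ of $B'_{L/\sqrt\e}(0)$. By~\eqref{eq:lower} and Lemma~\ref{lem:average},
\begin{equation}\label{eq:above}
A_R\rho(0,1/\e)\ge1+\delta
\end{equation}
for all $\e$ below a threshold that depends only on $w_0$.

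Now take a sequence of functions $w_{0,j}$ as in Lemma~\ref{lem:over}, with the corresponding $w^\sharp_j$, $\delta_j$ and $R_j$. Choose $\e_j<1/16$ below the corresponding thresholds, with $\e_{j+1}<\e_j^3$ and $\e_jR_j<1/2$. Let $\chi_j$ be smooth cutoffs that equal $1$ on $\{2\e_j^{3/4}\le|x_1|\le\e_j^{1/4}/2\}$ and are supported in the disjoint sets $\{\e_j^{3/4}<|x_1|<\e_j^{1/4}\}$. Let $\chi:\R^n\to[0,1]$ be smooth, equal to $1$ on $B'_3(0)$, and positive exactly on $G_0:=B'_4(0)$. Define
\[
p_0(x):=\chi(x)\Big(1-\sum_j\chi_j(x_1)\,w^\sharp_j(x_1/\e_j)\Big)\qquad\text{and}\qquad\mathcal K:=\overline{B_{1/2}((0,1))}.
\]
Then $p_0$ satisfies~\eqref{eq:G0} and is smooth away from $\{x_1=0\}$. The factor $\chi$ does not affect the solution in $\mathcal K$. By~\eqref{eq:above}, $\sup_{\mathcal K}\rho^{\e_j}\ge1+\delta_j$.

For (i), take $w_{0,j}=w_0$ and $\delta_j=\delta$. For (ii), take $w_{0,j}=w_0/j$, so that $p_0$ is continuous, and require in addition that $\omega(\e_j)\le\delta_j$.
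\end{proof}

\appendix

\section{Appendix: The proofs of Lemmas~\ref{lem:compact} and~\ref{lem:average}}

\subsection*{Lemma~\ref{lem:compact} when $n=1$}
Let $(y^+,y^-,h)$ be either $(p^+,p^-,g)$ or $(u^+,u^-,\gu)$. For the Cauchy problem, $p^\pm$ and $u^\pm$ denote the kinetic densities at $v=\pm1$. The function $y^-$ is $M$-Lipschitz in $\zeta$, and, for almost every $\zeta$, the function $y^+(\cdot,\zeta)$ solves
\begin{equation}\label{eq:ode}
\partial_\xi y=F(y,y^-):=h\Big(\frac{y+y^-}2\Big)-y .
\end{equation}
Let $\alpha:=(\tau-1)/2$ and $y_1:=1-1/\tau$, and fix $y_0\in(y_1,\min(2y_1,1))$. Since $h\ge\gu$ and $h'(r)\le\max(m-2\tau r,1)$,
\begin{equation}\label{eq:F}
\partial_yF\le\alpha,\qquad F\ge\gu(y/2)-y>0\ \text{ for }0<y\le y_0,\qquad\partial_yF\le-\gamma\ \text{ for }y\ge y_0 .
\end{equation}
Assume that the equations hold in $[-T,L]\times[-L,L]$, and let $y_T\le y^+$ be the solution of~\eqref{eq:ode} that vanishes at $\xi=-T$. We claim that, if $T$ is large depending only on $\delta$, $L$, $\tau$ and $M$, then the set
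\[
E:=\Big\{\zeta\in[-L,L]:\ \max_{|\xi|\le L}(y^+-y_T)(\xi,\zeta)>\delta\Big\}
\]
has measure at most $\delta$.

Suppose not. By the first inequality in~\eqref{eq:F}, $y^+\ge y^+-y_T\ge\delta e^{\alpha(\xi-L)}$ on $[-T,-L]\times E$. Choose $\zeta\in E$ such that~\eqref{eq:ode} holds and $|E\cap[-L,\zeta]|\ge\delta$. Since $\partial_\zeta y^-+y^-\ge y^+/2$, there is $a\in(0,1/\tau)$, depending only on $\delta$, $L$ and $\tau$, such that $y^-(\xi,\zeta)\ge ae^{\alpha\xi}$ for almost every $\xi\in[-T,-L]$.

Recall that $g'\ge2\alpha$ on $[0,1/\tau]$. As long as $\xi\le-L$ and $y_T\le\min(y_1,1/\tau)$, we thus have, on this line,
\[
\partial_\xi y_T\ge\alpha y_T\Big(1-\frac{y_T}{2y_1}\Big)+\alpha ae^{\alpha\xi}.
\]
Then $W:=y_T/(1-y_T/(2y_1))$ satisfies $W\le2$ and $\partial_\xi W\ge\alpha W+\alpha ae^{\alpha\xi}$, so that $2\ge\alpha a(\xi+T)e^{\alpha\xi}$. Hence, given any $L'>L$, if $T$ is large, then $y_T$ reaches $\min(y_1,1/\tau)$ before $\xi=-L'$. By~\eqref{eq:F}, it exceeds $y_0$ after a further bounded time, and from then on $y^+-y_T$ decays at the rate $\gamma$. For large $L'$ this contradicts $\zeta\in E$, and the claim follows.

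The function $y_T$ is Lipschitz in $[-L,L]^2$, with a constant that depends only on $T$, $L$, $\tau$ and $M$. So, for a sequence as in Lemma~\ref{lem:compact}(i), all but finitely many of the $y_j^+$ lie within $C_L\delta$ of a compact subset of $L^1([-L,L]^2)$. Since $\delta$ and $L$ are arbitrary, $(y_j^+)$ is precompact in $L^1_{\rm loc}$. By symmetry, so is $(y_j^-)$, and (i) follows.

For (ii), the second inequality in~\eqref{eq:F} shows that $\min(u^+,y_0)$ is nondecreasing in $\xi$. Since $u^+\le1$, we get $u^+(\cdot-se_+)\le u^+/y_0$ for all $s\ge0$. Similarly, $u^-(\cdot-se_-)\le u^-/y_0$. By this last bound and~\eqref{eq:concave}, $y_T(\cdot,\zeta)/y_0$ is a supersolution of~\eqref{eq:ode} on the line $\zeta-s$. Hence $y_T(\cdot-se_-)\le y_T/y_0$. Letting $T\to\infty$ and using the claim, we get $u^+(\cdot-se_-)\le u^+/y_0$ almost everywhere. The symmetric bound holds for $u^-$, and (ii) follows with $C=y_0^{-2}$. \qed

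\subsection*{Lemma~\ref{lem:average}}
Let $V_s$ be the process on $S^{n-1}$ that starts from the uniform law and is resampled from it at the jumps of a Poisson process of rate $1$. Let $W_s:=\int_0^sV$. Then
\[
\cS_T[h](x,T+s)=\E\,h(x-W_s,V_s).
\]
Since $\E\,V_s\cdot V_{s'}=e^{-|s-s'|}$, we have $\E|W_s|^2\le2s$.

Outside an event of probability $Ce^{-\gamma s}$, which is independent of $V_s$, at least $\gamma s$ of the runs completed before time $s$ have duration in $[1,2]$. Given the jump times and $V_s$, the directions of the completed runs are independent and uniform. The conditional characteristic function of $W_s$ is then bounded in modulus by $e^{-\gamma s|\theta|^2}$ for $|\theta|\le1$. Esseen's inequality~\cite{Esseen} states that $\sup_y\PP(|W-y|\le1)\le C\int_{|\theta|\le1}|\E e^{i\theta\cdot W}|\,d\theta$ for any random vector $W$. It follows that
\[
\sup_y\PP(|W_s-y|\le R\mid V_s)\le CR^ns^{-n/2}.
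\]
We average the formula for $\cS_T[h]$ over $(x,T+s)\in B_R((0,t))$, where $t/2\le s\le2t$ if $t$ is large. By the last bound, the event $\{|x-W_s|<L\sqrt t\}$ contributes at most $Ct^{-n/2}\int_{B'_{L\sqrt t}(0)}\fint|h|$. By Chebyshev's inequality, its complement contributes at most $CM/L^2$. \qed

\begin{thebibliography}{99}\small

\bibitem{BC} E.~Bouin and N.~Caillerie. Spreading in kinetic reaction-transport equations in higher velocity dimensions. \emph{European J. Appl. Math.}, 30:219--247, 2019.

\bibitem{BCN1} E.~Bouin, V.~Calvez, and G.~Nadin. Hyperbolic traveling waves driven by growth. \emph{Math. Models Methods Appl. Sci.}, 24:1165--1195, 2014.

\bibitem{BCN2} E.~Bouin, V.~Calvez, and G.~Nadin. Propagation in a kinetic reaction-transport equation: travelling waves and accelerating fronts. \emph{Arch. Ration. Mech. Anal.}, 217:571--617, 2015.

\bibitem{CD} G.~Choquet and J.~Deny. Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris}, 250:799--801, 1960.

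\bibitem{CHS} C.~M. Cuesta, S.~Hittmeir, and C.~Schmeiser. Traveling waves of a kinetic transport model for the KPP-Fisher equation. \emph{SIAM J. Math. Anal.}, 44:4128--4146, 2012.

\bibitem{DK} O.~Diekmann and H.~G. Kaper. On the bounded solutions of a nonlinear convolution equation. \emph{Nonlinear Anal.}, 2:721--737, 1978.

\bibitem{Esseen} C.-G. Esseen. On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete}, 9:290--308, 1968.

\bibitem{GLPS} F.~Golse, P.-L. Lions, B.~Perthame, and R.~Sentis. Regularity of the moments of the solution of a transport equation. \emph{J. Funct. Anal.}, 76:110--125, 1988.

\bibitem{GLS} G.~Gripenberg, S.-O. Londen, and O.~Staffans. \emph{Volterra Integral and Functional Equations}. Cambridge University Press, 1990.

\bibitem{GWZ} H.~Guo, K.~Wang, and M.~Zhou. The Hamel-Nadirashvili conjecture for the Fisher-KPP equation. arXiv:2610.27896, 2026.

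\bibitem{HN} F.~Hamel and N.~Nadirashvili. Travelling fronts and entire solutions of the Fisher-KPP equation in $\R^N$. \emph{Arch. Ration. Mech. Anal.}, 157:91--163, 2001.

\bibitem{HR} F.~Hamel and L.~Rossi. Asymptotic one-dimensional symmetry for the Fisher-KPP equation. arXiv preprint, 2022.

\bibitem{Harris} S.~C. Harris. Travelling-waves for the FKPP equation via probabilistic arguments. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 129:503--517, 1999.

\bibitem{HS} C.~Henderson and P.~E. Souganidis. The reactive-telegraph equation and a related kinetic model. \emph{NoDEA Nonlinear Differential Equations Appl.}, 24, 2017. arXiv:1706.00483.

\bibitem{Schwetlick} H.~R. Schwetlick. Travelling fronts for multidimensional nonlinear transport equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 17:523--550, 2000.

\bibitem{SW} R.~Speicher and R.~Woroudi. Boolean convolution. In \emph{Free Probability Theory}, Fields Inst. Commun.~12, pages 267--279. Amer. Math. Soc., 1997.

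\bibitem{SZ} G.~J. Sz\'ekely and W.-B. Zeng. The Choquet-Deny convolution equation $\mu=\mu*\sigma$ for probability measures on abelian semigroups. \emph{J. Theoret. Probab.}, 3:361--365, 1990.

\bibitem{Thieme} H.~R. Thieme. Density-dependent regulation of spatially distributed populations and their asymptotic speed of spread. \emph{J. Math. Biol.}, 8:173--187, 1979.

\end{thebibliography}

\end{document}
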